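\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WH}{\mathcal{W}_{\mathcal H}}
\newcommand{\CH}{\mathcal{C}_{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the thresholds for Waiter-Client and Client-Waiter Hamiltonicity games on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hefetz, Krivelevich and Tan proved that, for fixed $q$, the $(1:q)$ Waiter-Client and Client-Waiter Hamiltonicity games on $\Gr(n,p)$ have sharp thresholds at $\log n/n$ and $(q+1)\log n/n$, respectively. We give a short, self-contained proof of both results. The two upper bounds follow from one statement: Waiter can force a Hamilton cycle in any random graph which satisfies a certain moment inequality. This inequality holds for the binomial random graph, and also for the graph built by a randomly playing Client. The lower bound for the Client-Waiter game comes from a strategy which keeps a weight function constant.
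\end{abstract}

\section{Introduction} \label{sec:intro}

In a positional game, two players share out the elements of a finite board, and the winner is decided by whether one of them ends up with a prescribed structure; see~\cite{HKSS} for background. We are concerned with two such games, which were introduced by Beck~\cite{Beck}.

Let $q$ be a positive integer and let $G$ be a graph. A round of the $(1:q)$ \emph{Waiter-Client} Hamiltonicity game on $G$ starts with Waiter offering $q+1$ edges that are \emph{free}, that is, have not been offered before. Client keeps one of them and Waiter takes the others. When fewer than $q+1$ free edges are left, they go to Waiter. Waiter wins if Client's edges contain a Hamilton cycle of $G$, and Client wins otherwise. In the $(1:q)$ \emph{Client-Waiter} Hamiltonicity game the goals are exchanged, so that it is Client who wants the cycle. Here an offer may consist of any number of free edges from $1$ to $q+1$, Client keeps one edge of every offer, and play continues until no free edge is left. Both games are finite and have perfect information, so in each of them exactly one player has a winning strategy. We write $G \in \WH^q$ if Waiter has one in the first game, and $G \in \CH^q$ if Client has one in the second.

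A function $p^* = p^*(n)$ is a \emph{sharp threshold} for a property if, for every fixed $\eps > 0$, asymptotically almost surely (a.a.s.) $\Gr(n,(1+\eps)p^*)$ has the property and, when $\eps<1$, a.a.s.\ $\Gr(n,(1-\eps)p^*)$ does not. Our aim is to give a simpler proof of the following two results of Hefetz, Krivelevich and Tan.

\begin{theorem}[\cite{HKT}] \label{thm:WC}
For every fixed positive integer $q$, the property $\WH^q$ has a sharp threshold at $\log n/n$.
\end{theorem}

\begin{theorem}[\cite{HKT}] \label{thm:CW}
For every fixed positive integer $q$, the property $\CH^q$ has a sharp threshold at $(q+1)\log n/n$.
\end{theorem}

In~\cite{HKT} the two games are treated separately. The proof of Theorem~\ref{thm:WC} uses a four-stage strategy, a reservoir of edges and a winning criterion of Bednarska-Bzd\c ega~\cite{Bed}. The proof of Theorem~\ref{thm:CW} uses the Hamiltonicity criterion of Hefetz, Krivelevich and Szab\'o~\cite{HKS} and a study of the degree sequence of $\Gr(n,p)$. We need none of these, and we deduce both upper bounds from a single theorem.

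Identify a graph on $[n]$ with its set of edges. Call a random graph $H$ on $[n]$, whose edges need not be independent, \emph{$(p,C)$-tame} if
\begin{equation} \label{eq:tame}
\EE\left[\mathbf{1}_{F \subseteq H} \, z^{|A \cap H|}\right] \leqslant (Cp)^{|F|} e^{-(1-z)p|A|}
\end{equation}
for all disjoint $F, A \subseteq E(K_n)$ and all $0 < z \leqslant 1$.

\begin{theorem} \label{thm:tame}
Fix $\eps > 0$, $C \geqslant 1$ and a positive integer $q$, and let $p = (1+\eps)\log n/n$. If $H$ is $(p,C)$-tame, then a.a.s.\ $H \in \WH^q$. In particular, $H$ is a.a.s.\ Hamiltonian.
\end{theorem}

The graph $\Gr(n,p)$ is $(p,1)$-tame, which gives the upper bound in Theorem~\ref{thm:WC}. If Client plays at random in the Client-Waiter game on $\Gr(n,(q+1)p)$, then his graph turns out to be $(p,q+1)$-tame however Waiter plays. This gives the upper bound in Theorem~\ref{thm:CW}.

The proof of Theorem~\ref{thm:tame} consists of three union bounds and P\'osa's rotation argument~\cite{Posa}. Waiter forces an expander with only $6n$ edges, and then offers edges which bring it closer to Hamiltonicity. Such sparse graphs are so few that expansion of the sets of size at most $cn$ suffices, for any constant $c>0$. No intermediate stage is therefore needed to improve the expansion or to achieve connectivity.

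Several ingredients come from earlier work. The random strategy for Client, the use of an Eulerian orientation, and the plan of isolating a vertex by a box game appear in~\cite{HKT}; the box game itself is due to Chv\'atal and Erd\H{o}s~\cite{CE}. Building a sparse expander from a few random edges at each vertex, and completing it with boosters found by a union bound, is a known scheme; see~\cite{KrBias, BFHK, KrSurvey}. That the expander need not be connected at the outset was also noted in~\cite{FKM}. Our weight functions are of the Erd\H{o}s--Selfridge type~\cite{ES}, and Lemma~\ref{lem:box} is in the spirit of Spencer's analysis of the tenure game~\cite{Spencer}. Nenadov~\cite{Nenadov} has recently transferred thresholds of arbitrary increasing properties to Waiter-Client games. His theorem loses a constant factor in the bias, and we do not use it.

\section{Preliminaries} \label{sec:prelim}

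Logarithms are natural, and $n$ is assumed to be large. For a graph $G$ and a set of vertices $X$, we let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We write $d_G(v)$ for the degree of $v$ and $\delta(G)$ for the minimum degree. The inequality $\binom{a}{b} \leqslant (ea/b)^b$ is used without comment.

By Markov's inequality, a $(p,C)$-tame graph $H$ satisfies
\begin{equation} \label{eq:tail}
\PP\left[F \subseteq H \text{ and } |A \cap H| \leqslant m\right] \leqslant z^{-m} (Cp)^{|F|} e^{-(1-z)p|A|}
\end{equation}
for all $F, A, z$ as in~\eqref{eq:tame} and all $m \geqslant 0$.

Section~\ref{sec:tools} contains two lemmas on Client-Waiter games. Sections~\ref{sec:random} and~\ref{sec:exp} establish the properties of tame graphs that Waiter needs. Theorems~\ref{thm:tame} and~\ref{thm:WC} are proved in Section~\ref{sec:WC}, and Theorem~\ref{thm:CW} in Section~\ref{sec:CW}. We close with some remarks in Section~\ref{sec:final}.

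\section{Game-Theoretic Tools} \label{sec:tools}

Both lemmas in this section concern the $(1:q)$ Client-Waiter game on an arbitrary graph $G$. The first extends the calculation in~\cite[Theorem 3.2]{HKT}, which corresponds to $z=0$.

\begin{lemma} \label{lem:client}
Suppose that Waiter follows a fixed strategy and that Client chooses uniformly at random from every offer. Let $H$ be Client's final graph. Then, for all $A \subseteq E(G)$ and $0 < z \leqslant 1$,
$$
\EE\left[z^{|A \cap H|}\right] \leqslant \lambda^{|A|}, \qquad \text{where } \lambda = 1 - \frac{1-z}{q+1}.
$$
\end{lemma}

\begin{proof}
At any moment, let $M = z^i \lambda^j$, where $i$ edges of $A$ belong to Client and $j$ edges of $A$ are free. Thus $M$ starts at $\lambda^{|A|}$ and ends at $z^{|A \cap H|}$. If Waiter offers $s \leqslant q+1$ edges, $a$ of which are in $A$, then $M$ is multiplied by a factor whose expectation is
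$$
\left(1 - (1-z)\frac{a}{s}\right)\lambda^{-a} \leqslant \bigl(1 - a(1-\lambda)\bigr)\lambda^{-a} \leqslant 1,
$$
by Bernoulli's inequality. Hence $\EE[M]$ never increases.
\end{proof}

\begin{lemma} \label{lem:box}
Let $\theta = q/(q+1)$ and let $A_1, \ldots, A_m \subseteq E(G)$ be pairwise disjoint, possibly empty, sets. If $\sum_{i=1}^m \theta^{|A_i|} > q^2$, then Waiter can ensure that, for some $i$, Client gets no edge of $A_i$.
\end{lemma}

\begin{proof}
Call $A_i$ \emph{alive} if Client has none of its edges, and give an alive set with $j$ free edges the weight $\theta^j$. As long as some $q+1$ alive sets have the same number $j \geqslant 1$ of free edges, Waiter offers one free edge from each of them. Exactly $q$ of these sets stay alive. Since $q\theta^{j-1} = (q+1)\theta^j$, the total weight does not change.

When no such move remains, the alive sets that still have a free edge weigh at most $q\sum_{j \geqslant 1}\theta^j = q^2$ in total. So some alive set has no free edge.
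\end{proof}

\section{Properties of Random Graphs} \label{sec:random}

In this section and the next, $\eps$, $C$, $q$, $p$ and $H$ are as in Theorem~\ref{thm:tame}.

\begin{lemma} \label{lem:degree}
There is a constant $\gamma > 0$ such that a.a.s.\ $\delta(H) > \gamma \log n$.
\end{lemma}

\begin{proof}
Choose $0<z<1$ with $(1-z)(1+\eps) > 1 + \eps/2$, and define $\gamma$ by $\gamma \log(1/z) = \eps/4$. Apply~\eqref{eq:tail} with $F = \emptyset$ and with $A$ the set of pairs containing a vertex $v$. This gives
$$
\PP\left[d_H(v) \leqslant \gamma\log n\right] \leqslant n^{\eps/4} e^{-(1-z)p(n-1)} \leqslant n^{-1-\eps/4},
$$
and a union bound over $v$ finishes the proof.
\end{proof}

The next lemma supplies the edges that Waiter will offer first.

\begin{lemma} \label{lem:stars}
There is a constant $c > 0$ such that a.a.s.\ $H$ contains pairwise disjoint sets of edges $E_1, \ldots, E_n$ with the following properties.
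\begin{itemize}
\item[(i)] Each $E_v$ consists of $6(q+1)$ edges incident with $v$.
\item[(ii)] Every non-empty set $U$ of at most $3cn$ vertices spans fewer than $2|U|$ edges of $S = E_1 \cup \dots \cup E_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Orient $H$ so that every vertex $v$ has out-degree at least $\lfloor d_H(v)/2 \rfloor$. (Join a new vertex to all vertices of odd degree, and follow an Euler tour of each component.) Put $L = 6(q+1)$ and $d = (\gamma/3)\log n$. By Lemma~\ref{lem:degree}, a.a.s.\ all out-degrees are at least $d$. In this case let $E_v$ be a uniformly random $L$-subset of the edges leaving $v$, independently for all $v$. These sets are disjoint and satisfy~(i). Otherwise let $S = \emptyset$.

Given $H$, any $j$ specified edges leaving $v$ are all chosen with probability at most $(L/d)^j$. Together with~\eqref{eq:tame} for $A=\emptyset$, this shows that for every $F \subseteq E(K_n)$,
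$$
\PP[F \subseteq S] \leqslant (Cp)^{|F|}(L/d)^{|F|} = (K/n)^{|F|}, \qquad \text{where } K = 3C(1+\eps)L/\gamma.
$$
Set $c = 1/(12K^2)$. The probability that~(ii) fails is at most
$$
\sum_{1 \leqslant u \leqslant 3cn} \binom{n}{u}\binom{\binom{u}{2}}{2u}\left(\frac{K}{n}\right)^{2u}
\leqslant \sum_{1 \leqslant u \leqslant 3cn} \left[\frac{en}{u}\left(\frac{eKu}{4n}\right)^2\right]^u
\leqslant \sum_{1 \leqslant u \leqslant 3cn} \left(\frac{2K^2u}{n}\right)^u .
$$
The $u$th term of the last sum is at most $2^{-u}$, and it tends to $0$ for each fixed $u$. Hence the sum is $o(1)$.
\end{proof}

\section{Expanders and Hamiltonicity} \label{sec:exp}

We use a slightly wider notion of booster than usual, which makes connectivity irrelevant.

\begin{definition}
A graph $\Gamma$ on $[n]$ is a \emph{$t$-expander} if $|N_\Gamma(X)| \geqslant 2|X|$ whenever $|X| \leqslant t$. Let $\varphi(\Gamma)$ be the number of vertices of a longest path plus the number of vertices of a longest cycle (taken as $0$ in a forest). A \emph{booster} of $\Gamma$ is a non-edge whose addition increases $\varphi$.
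\end{definition}

Note that $1 \leqslant \varphi(\Gamma) \leqslant 2n$, and that a $t$-expander remains one when edges are added. The following lemma is essentially P\'osa's~\cite{Posa}. We include the standard argument (cf.~\cite{KrSurvey}).

\begin{lemma} \label{lem:posa}
For $t \geqslant 1$, a non-Hamiltonian $t$-expander $\Gamma$ has at least $t^2/2$ boosters.
\end{lemma}

\begin{proof}
Suppose first that some cycle has as many vertices as a longest path, and let $X \neq [n]$ be its vertex set. Any pair joining $X$ to $[n] \setminus X$ would create a longer path, so all such pairs are non-edges and boosters. Neither side has an outside neighbour, so both have more than $t$ vertices, and we are done.

Otherwise, the two ends of any longest path form a booster. It suffices to show that every end $x$ of a longest path $P$ is joined by longest paths to more than $t$ vertices. Indeed, there are then more than $t$ such ends, and each lies in more than $t$ boosters.

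Let $Q$ be a longest path from $x$ to $w$ and let $y$ be a neighbour of $w$. Then $y$ lies on $Q$; let $y'$ be its successor. Replacing $yy'$ by $yw$ is a \emph{rotation}, and produces a longest path from $x$ to $y'$. Let $R$ be the set of last vertices of $P$ and of all paths obtained from $P$ by repeated rotations.

We claim that every $y \in N_\Gamma(R)$ is next to a vertex of $R$ on $P$. Take one of these paths, $Q$, whose last vertex is adjacent to $y$. If an edge of $P$ at $y$ is missing from $Q$, the claim holds, since an edge deleted by a rotation has an end in $R$, while $y \notin R$. If not, then $y$ has the same neighbours on $P$ as on $Q$, and one more rotation shows that its successor on $Q$ is in $R$. This proves the claim. The last vertex of $P$ belongs to $R$ and has only one neighbour on $P$. Thus $|N_\Gamma(R)| < 2|R|$, and so $|R| > t$.
\end{proof}

\begin{lemma} \label{lem:boosters}
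For every constant $c > 0$, a.a.s.\ every non-Hamiltonian $cn$-expander $\Gamma \subseteq H$ with at most $8n$ edges has more than $8(q+1)n$ boosters in $H$.
\end{lemma}

\begin{proof}
For each non-Hamiltonian $cn$-expander $\Gamma \subseteq K_n$, apply~\eqref{eq:tail} with $z = 1/2$, $m = 8(q+1)n$, $F = \Gamma$, and $A$ the set of boosters of $\Gamma$. By Lemma~\ref{lem:posa}, $|A| \geqslant c^2n^2/2$. There are at most $n^{2j}/j!$ graphs with $j$ edges, so the assertion fails with probability at most
$$
2^m e^{-c^2n^2p/4} \sum_{j=0}^{8n} \frac{(Cn^2p)^j}{j!} \leqslant 2^m e^{-c^2n^2p/4}\,(Cnp)^{8n}e^n = e^{O(n\log\log n) - \Omega(n\log n)} = o(1). \qedhere
$$
\end{proof}

\section{The Waiter-Client Hamiltonicity game} \label{sec:WC}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Take $c$ from Lemma~\ref{lem:stars}, and assume that $H$ satisfies the conclusions of Lemmas~\ref{lem:stars} and~\ref{lem:boosters}. Let $\Gamma$ denote Client's current graph. Waiter plays in two stages.

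\medskip
\noindent\textbf{Stage 1:} For each vertex $v$, he offers the edges of $E_v$ in six batches of size $q+1$.

\medskip
\noindent\textbf{Stage 2:} He offers $q+1$ free boosters of $\Gamma$ in every round, until $\Gamma$ is Hamiltonian.

\medskip
We claim that $\Gamma$ is a $cn$-expander after Stage~1. Otherwise some set $X$ with $|X| \leqslant cn$ has $|N_\Gamma(X)| < 2|X|$. Then $U = X \cup N_\Gamma(X)$ has fewer than $3|X| \leqslant 3cn$ vertices. It spans Client's six edges from $E_v$ for every $v \in X$, and hence at least $6|X| > 2|U|$ edges of $S$. This contradicts Lemma~\ref{lem:stars}(ii).

Stage~1 takes $6n$ rounds. Every round of Stage~2 increases $\varphi(\Gamma)$, so there can be at most $2n-1$ of them. At any point of Stage~2, therefore, $\Gamma$ is a $cn$-expander with fewer than $8n$ edges, and at most $(8n-1)(q+1)$ edges have been offered. If $\Gamma$ is not yet Hamiltonian, then Lemma~\ref{lem:boosters} leaves at least $q+1$ free boosters, and Waiter can make his next move. So Stage~2 ends with $\Gamma$ Hamiltonian, after which Waiter may play arbitrarily.
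\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WC}]
For $H \sim \Gr(n,p)$, the left-hand side of~\eqref{eq:tame} equals $p^{|F|}(1-(1-z)p)^{|A|}$, so $H$ is $(p,1)$-tame. By Theorem~\ref{thm:tame}, Waiter a.a.s.\ wins when $p = (1+\eps)\log n/n$. When $p = (1-\eps)\log n/n$, the graph a.a.s.\ has an isolated vertex (see, e.g.,~\cite{FK}), and Waiter cannot win.
\end{proof}

\section{The Client-Waiter Hamiltonicity game} \label{sec:CW}

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
We begin above the threshold. Let $p = (1+\eps)\log n/n$ and $G \sim \Gr(n,(q+1)p)$. For every possible $G$ fix a strategy for Waiter, taking a winning one whenever it exists. Let Client play uniformly at random against it, and let $H \subseteq G$ be his final graph. For disjoint $F, A \subseteq E(K_n)$ and $0<z \leqslant 1$, we condition on $G$ and apply Lemma~\ref{lem:client} to $A \cap G$. This gives
$$
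\EE\left[\mathbf{1}_{F \subseteq H}\, z^{|A \cap H|}\right] \leqslant \EE\left[\mathbf{1}_{F \subseteq G}\, \lambda^{|A \cap G|}\right] = \bigl((q+1)p\bigr)^{|F|}\bigl(1-(1-z)p\bigr)^{|A|},
$$
where we used $(q+1)(1-\lambda) = 1-z$. Thus $H$ is $(p,q+1)$-tame, and by Theorem~\ref{thm:tame} it is a.a.s.\ Hamiltonian. But $H$ is never Hamiltonian when Waiter has a winning strategy on $G$. Hence a.a.s.\ $G \in \CH^q$.

\medskip
Now let $0<\eps<1$ and $G \sim \Gr(n,p)$ with $p = (1-\eps)(q+1)\log n/n$. Fix a set $W$ of $w = \lfloor n^{1-\eps/2} \rfloor$ vertices, and let $I$ be the set of isolated vertices of $G[W]$. Since $\EE|W \setminus I| \leqslant w^2p = o(w)$, a.a.s.\ $|I| \geqslant w/2$. Condition on any $G[W]$ for which this holds.

The stars of $G$ centred at the vertices of $I$ are edge-disjoint, and their sizes are independent $\mathrm{Bin}(n-w,p)$ variables. With $\theta = q/(q+1)$, put $Y = \sum_{v \in I}\theta^{d_G(v)}$. Then
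$$
\EE[Y] = |I|\left(1 - \frac{p}{q+1}\right)^{n-w} \geqslant \frac{w}{2}\left(1 - \frac{(1-\eps)\log n}{n}\right)^{n} = n^{\eps/2 - o(1)}.
$$
As $Y$ is a sum of independent variables with values in $[0,1]$, we have $\mathrm{Var}[Y] \leqslant \EE[Y]$. By Chebyshev's inequality, a.a.s.\ $Y \geqslant \EE[Y]/2 > q^2$. Lemma~\ref{lem:box}, applied to these stars, now lets Waiter isolate a vertex in Client's graph. Hence a.a.s.\ $G \notin \CH^q$.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:final}

The strategy in Section~\ref{sec:WC} shows slightly more than Theorem~\ref{thm:WC}: above the threshold, Waiter a.a.s.\ forces a Hamilton cycle within $8n$ rounds, whatever the fixed value of $q$.

Hefetz, Krivelevich and Tan~\cite{HKT} asked for the thresholds of the two games when $q$ grows with $n$. Our proof of Theorem~\ref{thm:CW} does not answer this as it stands, because the parameter $C = q+1$ would be unbounded. For the Waiter-Client game, the growth of $q$ affects the constant $c$ in Lemma~\ref{lem:stars}. It would be interesting to know how far a version of Theorem~\ref{thm:tame} that is uniform in $q$ can be taken.

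\end{document}
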